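\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[$\ast$-Regular Leavitt path algebras: a short proof]{A short proof of the
characterization of $\ast$-regular Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an arbitrary graph and $K$ a field with involution. Aranda Pino, Rangaswamy and Va\v{s} proved
that the Leavitt path algebra $L_K(E)$ is $^\ast$-regular exactly when $E$ is acyclic and $K$ is $n$-proper
whenever some vertex is the range of $n$ distinct paths.

We give a short proof of this theorem from the defining relations alone. Multiplying an element by a longest
path that does not annihilate it yields a projection, and the Gram--Schmidt process does the rest. The proof
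uses no auxiliary graphs, matrix decompositions or groupoids, and it does not assume the description of the
regular Leavitt path algebras. Handelman's conjecture for Leavitt path algebras follows as a corollary.
\end{abstract}

\maketitle

\section*{Introduction}

Leavitt path algebras were defined in \cite{AA1} and \cite{AMP} as purely algebraic relatives of the graph
$C^*$-algebras. Much of their theory, for which we refer to \cite{Book}, consists in reading ring-theoretic
properties of $L_K(E)$ from the graph $E$. A basic instance is the theorem of Abrams and Rangaswamy
\cite[Theorem 1]{AR}: the (von Neumann) regular Leavitt path algebras are those of the acyclic graphs.

An involution of $K$ extends to $L_K(E)$, and one can then ask when every principal right ideal is generated
by a projection, that is, when $L_K(E)$ is $^\ast$-regular. Aranda Pino, Rangaswamy and Va\v{s} answered this
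question for arbitrary graphs in \cite[Theorem 3.3]{ARV}. Their answer involves the field as well as the
graph: $E$ must be acyclic, and $K$ must be $n$-proper for all finite $n$ up to the supremum $\sigma$ of the
numbers of paths ending at a vertex. Our purpose is to give a simpler proof of this result, which is Theorem
\ref{main} below.

The proof in \cite{ARV} starts from the Abrams--Rangaswamy theorem and from the fact that a regular ring with
proper involution is $^\ast$-regular. It uses the auxiliary graphs $E_F$ of \cite{AR} to exhaust $L_K(E)$ by
Leavitt path algebras of finite graphs, and decomposes these into matrix algebras by \cite{AAS}. It then
follows the involution and the sizes of the matrices through both constructions, treating finite and
infinite $\sigma$ separately.

Later work offers other routes. The graphs $E_F$ can be replaced by relative Cohn path algebras of finite
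subgraphs \cite[Chapter 1]{Book}, which still have to be decomposed into matrix algebras. One can also
realize $L_K(E)$ as the algebra of a groupoid. Regularity is then covered by a theorem of Steinberg and van
Wyk \cite[Theorem A]{SW}, and properness can be obtained by adapting the convolution argument of Ahmadi
\cite[Proposition 3.1]{Ahmadi}. Each of these routes first identifies the algebra with a model.

We work with the relations directly, and construct the required projection without first proving regularity
or properness. The main step (Lemma \ref{key}) is the following.
\begin{center}
{\em If $\gamma$ is a longest path in a suitable finite subgraph with $b=a\gamma\neq 0$,\\
then a scalar multiple of $bb^*$ is a nonzero projection.}
\end{center}
The scalar is the inverse of a sum of finitely many terms $\overline{k}k$, one for each path of the subgraph
that ends at $r(\gamma)$. This explains the number $\sigma$. The argument makes no distinction between sinks,
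infinite emitters and other vertices, or between finite and infinite $\sigma$. The proof of Theorem
\ref{main} relies on no outside result.

Several of the ideas have earlier sources. Removing ghost edges by right multiplication with a path is the
first step of the Reduction Theorem (see \cite{AMMS} and \cite[Lemma 6.4]{Tomforde}). The idempotents
$v-\sum ee^*$ are standard, and Carlsen \cite{Carlsen} uses them to isolate sums of squared moduli of
coefficients. The module in Lemma \ref{module} is Chen's path module \cite{Chen} with Laurent polynomial
coefficients. Testing regularity on $v-c$, for a cycle $c$, goes back to \cite{AR}, and our computation with
this element is a groupoid-free form of the isotropy argument of Ambily, Hazrat and Li
\cite[Proposition 3.1]{AHL}. In Theorem \ref{main}, the implication (i) $\Rightarrow$ (ii) is the usual
argument (see \cite[Proposition 3.1]{ARV}), and the necessity of the condition on $K$ is the one-column
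argument of \cite[Lemma 2.1]{ARV} written without matrices. Our contribution is the direct proof of
(iii) $\Rightarrow$ (i), which combines the longest path with the classical Gram--Schmidt process.

In \S 1 we fix notation and show that a cycle prevents regularity. In \S 2 we bring in the involution and
construct the projections. The characterization theorem is proved in \S 3, and in \S 4 we deduce the result
of \cite{ARV} on Handelman's conjecture.

\section{Definitions and preliminaries}

Throughout, $K$ is a field and $E=(E^0,E^1,r,s)$ is a directed graph whose sets of vertices $E^0$ and of
edges $E^1$ may have any cardinality. An edge $e$ goes from its \emph{source} $s(e)$ to its \emph{range}
$r(e)$. A \emph{sink} is a vertex $v$ with $s^{-1}(v)=\emptyset$. A \emph{path} is either a vertex, which has
length $0$ and is its own source and range, or a word $e_1\dots e_n$ in the edges with $r(e_i)=s(e_{i+1})$,
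which has length $n$, source $s(e_1)$ and range $r(e_n)$.

A \emph{cycle} is a path of positive length that ends at its source and whose edges have distinct sources,
and $E$ is \emph{acyclic} if it has no cycle. In an acyclic graph no path visits a vertex twice, because a
shortest segment between two visits to the same vertex would be a cycle. In particular, a finite acyclic
graph has finitely many paths.

The \emph{Leavitt path algebra} $L=L_K(E)$ is the $K$-algebra with generators $v$ ($v\in E^0$) and $e,e^*$
($e\in E^1$) and with the relations
\begin{enumerate}
\item[(V)] $vw=\delta_{v,w}v$,
\item[(P1)] $s(e)e=e=er(e)$,
\item[(P2)] $r(e)e^*=e^*=e^*s(e)$,
\item[(CK1)] $e^*f=\delta_{e,f}r(e)$,
\item[(CK2)] $v=\sum_{s(e)=v}ee^*$ whenever $s^{-1}(v)$ is finite and nonempty,
\end{enumerate}
where $v,w\in E^0$ and $e,f\in E^1$. Put $v^*=v$ and $(e_1\dots e_n)^*=e_n^*\dots e_1^*$. For paths $p$ and
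$q$, the first four relations give
\begin{equation}\label{product}
q^*p=\begin{cases}
p' & \text{if $p$ is a concatenation $qp'$,}\\
(q')^* & \text{if $q$ is a concatenation $pq'$,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Here $p'$ and $q'$ may be vertices, so that $p^*p=r(p)$.

For a finite subgraph $F$ of $E$, let $A_F\subseteq L$ be the linear span of the elements $pq^*$, where $p$
and $q$ are paths of $F$ with $r(p)=r(q)$. By \eqref{product}, $A_F$ is a subalgebra, and its identity is
$\sum_{v\in F^0}v$. An element of $L$ involves only finitely many generators, so it lies in some $A_F$. If
$E$ is acyclic, then every $A_F$ is finite-dimensional.

We need two facts that hold for every graph. A single module gives both.

\begin{lemma}\label{module}
\begin{enumerate}[{\rm (a)}]
\item Every vertex is a nonzero element of $L$.
\item If $c$ is a cycle with source $v$ and $w=v-c$, then $w\notin wLw$.
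\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ consist of the paths that end at a sink and of the infinite paths $e_1e_2\dots$ of $E$. Every vertex
is the source of a member of $X$: follow edges until a sink is reached, or forever. Let $M$ be the free
module with basis $X$ over $\Lambda=K[t,t^{-1}]$. Let the generators of $L$ act $\Lambda$-linearly on $M$ by
\begin{align*}
v\cdot\xi&=\xi && \text{if } s(\xi)=v,\\
e\cdot\xi&=t\,(e\xi),\qquad e^*\cdot(e\xi)=t^{-1}\xi && \text{if } s(\xi)=r(e),
\end{align*}
and by zero on all other basis elements, where $e\xi$ denotes concatenation. Comparing sources gives (V),
(P1) and (P2). Relation (CK1) holds because $e^*$ undoes $e$ and kills the paths that begin with another edge.
The operator $ee^*$ fixes the members of $X$ that begin with $e$ and kills the others. If $v$ is not a sink,
each member of $X$ with source $v$ begins with exactly one edge of $s^{-1}(v)$, and (CK2) follows. So $M$ is
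a left $L$-module. No vertex acts as zero, which proves (a).

For (b), let $d$ be the length of $c$ and let $\xi=ccc\ldots\in X$, so that $w\cdot\xi=(1-t^d)\xi$. If
$\eta\in X$ and $\eta\neq\xi$, then $w\cdot\eta$ is $0$ or $\eta-t^d(c\eta)$, and $c\eta\neq c\xi=\xi$.
Hence the coefficient $\pi(m)\in\Lambda$ of $\xi$ in any $m\in M$ satisfies $\pi(w\cdot m)=(1-t^d)\pi(m)$.
If $w=wyw$ with $y\in L$, then
$$1-t^d=\pi(wyw\cdot\xi)=(1-t^d)^2\,\pi(y\cdot\xi).$$
Since $\Lambda$ is a domain, $1=(1-t^d)\pi(y\cdot\xi)$. Setting $t=1$ gives a contradiction.
\end{proof}

\section{The involution and projections in a Leavitt path algebra}

An \emph{involution} of a ring $R$ is an anti-automorphism $a\mapsto a^*$ whose square is the identity, and a
\emph{projection} is an element $P$ with $P=P^*=P^2$. We call $R$ \emph{$n$-proper} if
$a_1^*a_1+\dots+a_n^*a_n\neq0$ whenever $a_1,\dots,a_n\in R$ are not all zero, and \emph{proper} if it is
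$1$-proper.

From now on $K$ carries an involution $k\mapsto\overline{k}$. The set of defining relations of $L$ is
preserved when products are reversed and each $e$ is exchanged with $e^*$. So $L$ has an involution with
$(kpq^*)^*=\overline{k}qp^*$, and this involution maps each $A_F$ onto itself.

As in \cite{ARV}, let $\mu(v)$ be the cardinality of the set of paths with range $v$, the path $v$ included.
Let $\sigma=\sup\{\mu(v):v\in E^0\}$ if this supremum is finite, and let $\sigma=\omega$ otherwise. In both
cases, a positive integer $n$ satisfies $n\leq\sigma$ exactly when some vertex is the range of $n$ distinct
paths.

\begin{lemma}\label{norm}
Let $E$ be acyclic, let $p_1,\dots,p_n$ be distinct paths with range $v$, and let $z=\sum_{i=1}^nk_ip_i$ with
$k_i\in K$. Then $p_i^*z=k_iv$ and $z^*z=\big(\sum_{i=1}^n\overline{k_i}k_i\big)v$.
\end{lemma}
\begin{proof}
If $p_j$ is a concatenation $p_ip'$, then $p'$ goes from $v$ to $v$, so it has length $0$ and $i=j$. Thus
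$p_i^*p_j=\delta_{i,j}v$ by \eqref{product}, and both formulas follow.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{key}
Suppose that $E$ is acyclic and that $K$ is $n$-proper for all finite $n\leq\sigma$. If $F$ is a finite
subgraph of $E$, then every nonzero right ideal $I$ of $A_F$ contains a nonzero projection.
\end{lemma}
\begin{proof}
Take $0\neq a\in I$. The vertices of $F$ add up to the identity of $A_F$, so $a\gamma\neq0$ for some path
$\gamma$ of $F$. As $F$ has finitely many paths, we may take $\gamma$ as long as possible. Put
$$b=a\gamma\in I,\qquad v=r(\gamma),\qquad x=v-\sum_{e\in F^1,\ s(e)=v}ee^*.$$
For each edge $e$ in this sum, the path $\gamma e$ is longer than $\gamma$, so $be=0$. Hence $bx=bv=b$.

We have $x=x^*=vx$, and (P2) and (CK1) give $e^*x=0$ for every edge $e$ of $F$. It follows that $x^2=x$ and
that $q^*x=0$ for every path $q\neq v$ of $F$. Write $b$ as a linear combination of the elements $pq^*$ that
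span $A_F$, and multiply on the right by $x$. Only the terms with $q=v$ can survive, so
$$b=bx=zx\quad\text{with}\quad z=\sum_{i=1}^nk_ip_i,$$
where $p_1,\dots,p_n$ are the distinct paths of $F$ with range $v$. Here $n\leq\sigma$, and the $k_i$ are not
all zero because $b\neq0$. Therefore $\lambda=\sum_i\overline{k_i}k_i\neq0$. By Lemma \ref{norm},
$$b^*b=xz^*zx=\lambda x.$$
Let $Q=\lambda^{-1}bb^*\in I$. Then $Q^*=Q$ since $\overline{\lambda}=\lambda$, and $Qb=bx=b$. Consequently
$Q\neq0$ and $Q^2=\lambda^{-1}(Qb)b^*=Q$.
\end{proof}

The Gram--Schmidt process now enlarges this projection until it generates the whole right ideal.

\begin{proposition}\label{gram}
Under the hypotheses of Lemma \ref{key}, every right ideal $I$ of $A_F$ contains a projection $P$ such that
$Pa=a$ for all $a\in I$.
\end{proposition}
\begin{proof}
Among the projections in $I$, of which $0$ is one, choose $P$ with $\dim_K PA_F$ as large as possible. The
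set $J=\{a-Pa: a\in I\}$ is a right ideal of $A_F$ contained in $I$, and $PJ=0$. Suppose that $J\neq0$. By
Lemma \ref{key}, $J$ contains a projection $Q\neq0$. Then $PQ=0$ and $QP=(PQ)^*=0$, so $P+Q$ is a projection
in $I$. The right ideal $(P+Q)A_F$ contains $P$ and $Q$, while $Q\notin PA_F$ because $PQ=0\neq Q$. This
contradicts the choice of $P$. Hence $J=0$.
\end{proof}

\section{$^*$-regular Leavitt path algebras}

A ring $R$ is \emph{regular} if $a\in aRa$ for all $a\in R$. A ring with involution is
\emph{$^\ast$-regular} if for each $a\in R$ there is a projection $P\in R$ with $aR=PR$. In $L$ we always
have $a\in aL$, because $a$ lies in one of the unital subalgebras $A_F$.

\begin{theorem}[{\cite[Theorem 3.3]{ARV}}]\label{main}
For any graph $E$ and any field with involution $K$, and with $\sigma$ as in \S 2, each of these statements
implies the other two.
\begin{enumerate}[{\rm (i)}]
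\item The algebra $L=L_K(E)$ is $^\ast$-regular.
\item The algebra $L$ is regular and its involution is proper.
\item The graph $E$ is acyclic, and the field $K$ is $n$-proper for all finite $n\leq\sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). Let $a\in L$ and let $P$ be a projection with $aL=PL$. Then $Pa=a$ and $P=ay$ for
some $y\in L$, so $aya=a$. If $a^*a=0$, then $a^*=a^*P=a^*ay=0$, and so $a=0$.

\smallskip

(ii) $\Rightarrow$ (iii). The graph is acyclic by Lemma \ref{module}(b). Let $n\leq\sigma$ be finite, and
choose distinct paths $p_1,\dots,p_n$ with a common range $v$. Suppose that
$\sum_{i=1}^n\overline{k_i}k_i=0$ in $K$, and put $z=\sum_{i=1}^nk_ip_i$. Lemma \ref{norm} gives $z^*z=0$, so
$z=0$ and $k_iv=p_i^*z=0$ for all $i$. By Lemma \ref{module}(a), every $k_i$ is zero.

\smallskip

(iii) $\Rightarrow$ (i). Given $a\in L$, choose a finite subgraph $F$ with $a\in A_F$. Proposition
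\ref{gram}, applied to $I=aA_F$, gives a projection $P\in aA_F$ with $Pa=a$. Hence $aL=PL$.
\end{proof}

The graph with two vertices $u,v$ and one edge $e$ from $u$ to $v$, also considered in \cite{ARV}, shows how
the field enters. Here $\sigma=2$. Take $K=\mathbb{C}$ and $a=v+ie$. With complex conjugation on
$\mathbb{C}$ we have $a^*a=2v$, and $\frac12aa^*$ is the projection that generates $aL$. With the identity
involution on $\mathbb{C}$ we have $a^*a=0$, and no projection generates $aL$.

Relation (CK2) was checked in Lemma \ref{module}, but it was never applied. The same proof therefore
establishes Theorem \ref{main}, with the same $\sigma$, for all relative Cohn path algebras, in which (CK2)
is imposed at only some of the vertices, or at none.

\section{Handelman's conjecture for Leavitt path algebras}

A unital ring is \emph{unit-regular} if for each element $a$ there is an invertible element $u$ with
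$aua=a$. Handelman's conjecture \cite[Problem 48, p. 380]{Goodearl} asserts that unital $^\ast$-regular rings
have this property. Following \cite{AR}, a ring $R$ is called \emph{locally unit-regular} if each $a\in R$
lies in a corner $\varepsilon R\varepsilon$, with $\varepsilon$ idempotent, that has an invertible element
$u$ with $aua=a$.

The conjecture was verified for Leavitt path algebras in \cite[Corollary 4.2]{ARV} by means of
\cite[Theorem 2]{AR}. It also follows from Proposition \ref{gram} and the classical fact that every
semisimple ring is unit-regular \cite[p. 38]{Goodearl}.

\begin{corollary}
A $^\ast$-regular Leavitt path algebra $L$ is locally unit-regular. If it has an identity, it is
unit-regular.
\end{corollary}
\begin{proof}
Let $a\in L$ and choose a finite subgraph $F$ with $a\in A_F$. If $L$ has an identity, choose $F$ so that
$A_F$ contains it as well. By Theorem \ref{main} and Proposition \ref{gram}, every right ideal of $A_F$ is
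generated by an idempotent. Thus $A_F$ is semisimple, and $aua=a$ for some $u$ that is invertible in $A_F$.
Both claims follow on taking for $\varepsilon$ the identity of $A_F$.
\end{proof}

\end{document}
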